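# Strong asymptotics for biorthogonal polynomials of the kernel $(x+y)^{-s}$, with application to generalized Cauchy two-matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the strong asymptotics of Cauchy biorthogonal polynomials, due to Bertola, Gekhtman and Szmigielski, to the kernels $(x+y)^{-s}$ with arbitrary real exponent. For arbitrary measures on a compact subinterval of $(0,\infty)$, the associated two-matrix model is shown to lie within $O(1/n)$, in total variation, of a Cauchy model with explicitly modified weights. For regular analytic potentials with any number of cuts, this gives Theta-function asymptotics for the polynomials, and sine and Airy universality for the eigenvalues.

**Contents.** 1. Introduction. 2. The coupling factor. 3. The functions $A$ and $B$. 4. Comparison with the Cauchy model. 5. Steepest descent analysis and strong asymptotics. 6. Spectral statistics and universality. A. An example. B. Main tools.

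## 1. Introduction

This paper concerns the large-size behaviour of a one-parameter family of two-matrix models. A pair of positive definite Hermitian $n\times n$ matrices is drawn from the law proportional to
$$
\frac{dM_1\,dM_2}{\det(M_1+M_2)^{n+s-1}}\;e^{-N\operatorname{Tr}(U(M_1)+V(M_2))},\qquad s\in\mathbb R. \tag{1-1}
$$
The model is governed by the monic polynomials satisfying
$$
\iint p_j(x)q_k(y)\,\frac{d\alpha(x)\,d\beta(y)}{(x+y)^s}=h_j\delta_{jk}, \tag{1-2}
$$
with $d\alpha=e^{-NU}dx$ and $d\beta=e^{-NV}dy$. The family was introduced by Bertola, Gekhtman and Szmigielski [1, Section 3]. The value $s=1$ gives the Cauchy two-matrix model and the Cauchy biorthogonal polynomials [2].

For $s=1$ the same authors obtained strong asymptotics and universality for regular analytic potentials with any number of cuts [3]. Later work treated the hard edge for Laguerre weights [4, 5], ratio asymptotics [6], and strong asymptotics for fixed Szegő-class measures [7]. All of it uses the Cauchy kernel, which leads to a $3\times3$ Riemann–Hilbert problem and to a Nikishin system. We know of no asymptotic result for general weights when $s\ne1$.

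We remove the restriction $s=1$. The results are as follows.

1. For arbitrary measures on a compact subinterval of $(0,\infty)$, the model is asymptotically a Cauchy model with measures $A^{s-1}\alpha$ and $B^{s-1}\beta$. Here $A$ and $B$ are the Wiener–Hopf factors of a difference of two resolvents. The exponent may even grow, provided $|s|=o(n^{1/3})$ (Theorem 4.1).
2. The strong asymptotics of [3] extend to every fixed real $s$, both on and off the support. The equilibrium measures acquire a correction of order $1/N$, linear in $s-1$, which changes the amplitude and the phases of the Theta functions (Theorem 5.1).
3. The Szegő-class theorem of [7] extends to every real $s$ (Corollary 4.1).
4. The local statistics of each matrix are the sine and Airy processes for every real $s$ (Theorem 6.1).

We do not treat a hard edge at the origin, or $s$ proportional to $n$.

Section 2 derives a recursion for the angular integral, by an interlacing argument of Dixon–Anderson type [9].

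Section 3 contains the central estimate, Theorem 3.1, which evaluates this integral by scaling the Cauchy matrix to a doubly stochastic one. For $s=2$ the integral is a permanent, and the role of such scaling is known in that case [10, 11]. The contraction argument used for the scaling factors is classical; see [12].

Section 4 proves the comparison theorem. It uses the FKG inequality together with Newman's device of dominating a Lipschitz function by a linear one [13].

Sections 5 and 6 combine the comparison with the steepest descent analysis of [3], whose outer parametrix we use. The appendices contain an example and the standard tools.

## 2. The coupling factor

Put $\gamma=s-1$ and $K=(1+|\gamma|)^2$. Fix $J=[a,b]\subset(0,\infty)$. In Sections 2–4, constants depend only on $J$ unless stated otherwise.

For $x,y\in(0,\infty)^n$, with diagonal matrices $X,Y$, define
$$
R_n^s(x,y)=\prod_{i,j}(x_i+y_j)\int_{U(n)}\frac{d\Omega}{\det(X+\Omega Y\Omega^*)^{n+\gamma}} .
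$$
This function is positive and smooth. It is symmetric in the $x_i$, in the $y_j$, and under $x\leftrightarrow y$.

Let $D_n^s=\det[(x_i+y_j)^{-s}]$, and let $\Delta$ denote the Vandermonde determinant. By [8] (see also [1, Section 3]),
$$
R_n^s=c_n(s)\frac{D_n^s}{D_n^1},\qquad c_n(s)=\prod_{k=1}^{n-1}\frac{k!}{(s)_k},\qquad D_n^1=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}, \tag{2-1}
$$
with a limit understood if $s\in\{0,-1,\dots\}$. The eigenvalue law $\mathbb P^s_{\alpha,\beta}$ is therefore
$$
\frac1{Z_n^s}\,R_n^s(x,y)\,\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i+y_j)}\prod_i d\alpha(x_i)\,d\beta(y_i).
$$
All measures $\alpha,\beta$ are positive, finite and of infinite support. We call $\mathbb P^1_{\alpha,\beta}$ a *Cauchy ensemble*.

For $s\notin\{0,-1,\dots\}$, Andréief's identity shows that the bimoment determinant equals $Z_n^s/(n!^2c_n(s))\neq0$. Hence the polynomials (1-2) exist, and
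$$
p_n(z)=\mathbb E\prod_i(z-x_i),\qquad h_n=\frac{(s)_n}{n!}\,\frac{Z^s_{n+1}}{(n+1)^2Z^s_n}. \tag{2-2}
$$
For the remaining $s$, the first formula defines $p_n$. Every statement about $p_n$ has a symmetric version for $q_n$.

Let $y_1<\dots<y_n$. For $u$ in the open simplex $\{u_j>0,\ \sum u_j=1\}$, write
$$
F_u(t)=\sum_j\frac{u_j}{t+y_j}=\frac{\prod_{k<n}(t+\eta_k)}{\prod_j(t+y_j)},\qquad \eta_k=\eta_k(u)\in(y_k,y_{k+1}).
$$

**Lemma 2.1.** *Let $n\ge2$, let $x'=(x_1,\dots,x_{n-1})$, and let $du$ be the uniform probability measure on the simplex. Then*
$$
R_n^s(x,y)=\int F_u(x_n)^{\gamma}\prod_{i<n}F_u(x_i)^{-1}\;R_{n-1}^{s+1}(x',\eta(u))\,du. \tag{2-3}
$$

**Proof.** Divide each column of $D_n^s$ by its last entry, subtract adjacent columns, and expand along the last row. Since
$$
\frac{d}{d\eta}\Big(\frac{x_n+\eta}{x_i+\eta}\Big)^s=s(x_i-x_n)\frac{(x_n+\eta)^{s-1}}{(x_i+\eta)^{s+1}},
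$$
we obtain
$$
D_n^s=s^{n-1}\frac{\prod_{i<n}(x_n-x_i)}{\prod_j(x_n+y_j)^s}\int_{y_k<\eta_k<y_{k+1}}\prod_k(x_n+\eta_k)^{\gamma}\,D_{n-1}^{s+1}(x',\eta)\,d\eta .
$$
Now use (2-1), the identity $s^{n-1}c_n(s)=(n-1)!\,c_{n-1}(s+1)$, and the change of variables $du=(n-1)!\,\Delta(\eta)\,d\eta/\Delta(y)$ from [9]. Exceptional values of $s$ follow by continuity. **Q.E.D.**

**Lemma 2.2.** *On $(0,\infty)^{2n}$ one has $|x_i\partial_{x_i}\log R_n^s|\le|\gamma|$. On $J^{2n}$,*
$$
|\partial_{x_i}\log R_n^s-\partial_{x_k}\log R_n^s|\le CK|x_i-x_k|.
$$
*The same bounds hold in $y$.*

**Proof.** The case $n=1$ is immediate. By (2-3), $R_n^s$ is, as a function of $x_n$, a positive superposition of the functions $F_u(x_n)^\gamma$. The first bound follows from $|tF_u'(t)|\le F_u(t)$.

Apply (2-3) a second time. As a function of $(x_{n-1},x_n)$, $R_n^s$ is then a positive superposition of functions
$$
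F_u(x_n)^\gamma F_u(x_{n-1})^{-1}\widetilde F(x_{n-1})^{\gamma+1},
$$
where $\widetilde F$ has the same form as $F_u$. On $J^2$, the second derivatives of such a function are at most $CK$ times the function. Thus all second derivatives of $\log R_n^s$ in $x$ are $O(K)$. By symmetry, the difference in the statement vanishes at $x_i=x_k$. **Q.E.D.**

## 3. The functions $A$ and $B$

### 3.1. Definition and stability

**Definition 3.1.** For probability measures $\mu,\nu$ on $J$, let $A,B$ be the positive solution of the Schrödinger system
$$
A(x)=\int\frac{d\nu(y)}{B(y)(x+y)},\qquad B(y)=\int\frac{d\mu(x)}{A(x)(x+y)},\qquad A(a)=1. \tag{3-1}
$$
Put $f=\log A$, $g=\log B$, and $\Lambda(\mu,\nu)=\int f\,d\mu+\int g\,d\nu$.

To see that the solution exists and is unique, consider the map
$$
g\mapsto\log\int \frac{e^{-g(y)}d\nu(y)}{x+y}.
$$
Its derivative is minus a Markov kernel, each row of which dominates $a/b$ times the row $x=a$. The map therefore contracts oscillation by the factor $1-a/b$. The same is true with $\mu$ in place of $\nu$, so there is a unique fixed point modulo constants. Integrating $e^{-f-g}/(x+y)$ in both orders shows that the constants in the two equations are compatible.

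Both functions extend holomorphically, without zeros, to $\mathbb C\setminus(-J)$. They have positive real part in $\operatorname{Re}z>0$. On the closed disc $\mathbb D$ with diameter $[a/2,2b]$, the functions $f,g$ are bounded uniformly in $\mu,\nu$.

**Remark 3.1.** Multiplying the two integrals in (3-1) and using partial fractions gives
$$
A(z)B(-z)=\int\frac{d\nu(y)}{z+y}-\int\frac{d\mu(x)}{z-x}=:\mathcal W(z). \tag{3-2}
$$
Thus $A$ and $B$ are explicit. For $x>0$,
$$
f'(x)=\frac1{2\pi i}\oint\frac{\mathcal W'(\zeta)}{\mathcal W(\zeta)}\frac{d\zeta}{x-\zeta},
$$
where the contour encircles $-J$ in the left half-plane. For the equilibrium measures, $\mathcal W$ is the derivative of the function $\mathfrak g^{(0)}$ of [3].

For a signed measure $\sigma$ on $J$, put
$$
\|\sigma\|^2=\oint_{\partial\mathbb D}\Big|\int\frac{d\sigma(x)}{z-x}\Big|^2|dz|.
$$
By Cauchy's formula, $|\int\chi\,d\sigma|\le C\|\sigma\|\max_{\mathbb D}|\chi|$ for holomorphic $\chi$.

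**Lemma 3.1.** *Let $\hat f,\hat g$ correspond to a second pair $\hat\mu,\hat\nu$, and let $d=\|\hat\mu-\mu\|+\|\hat\nu-\nu\|$. Then $|\hat f-f|+|\hat g-g|\le Cd$ on $\mathbb D$, and*
$$
\Lambda(\hat\mu,\hat\nu)=\int f\,d\hat\mu+\int g\,d\hat\nu+O(d^2). \tag{3-3}
$$

**Proof.** The contraction property gives, on $J$,
$$
\operatorname{osc}(\hat f-f)\le(1-a/b)\operatorname{osc}(\hat g-g)+Cd,
$$
and the symmetric inequality. Hence $|\hat f-f|\le Cd$ on $J$. Substitution in (3-1) gives both bounds on $\mathbb D$.

By Jensen's inequality, $\Lambda(\mu,\nu)$ is the minimum over $f_0,g_0$ of
$$
\int f_0\,d\mu+\int g_0\,d\nu+\log\iint\frac{e^{-f_0(x)-g_0(y)}}{x+y}\,d\mu\,d\nu .
$$
Use $f,g$ as trial functions for $\hat\mu,\hat\nu$. With $k=e^{-f-g}/(x+y)$, equations (3-1) give
$$
\iint k\,d\hat\mu\,d\hat\nu=1+\iint k\,d(\hat\mu-\mu)\,d(\hat\nu-\nu)=1+O(d^2).
$$
This proves the upper bound in (3-3). For the lower bound, exchange the two pairs and use $\int(\hat f-f)\,d(\hat\mu-\mu)=O(d^2)$, together with its analogue for $g$. **Q.E.D.**

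### 3.2. Asymptotics of the coupling factor

Write $\mu_x=n^{-1}\sum\delta_{x_i}$ and $\mu_y=n^{-1}\sum\delta_{y_j}$.

**Theorem 3.1.** *For all $n\geq1$, $s\in\mathbb R$ and $x,y\in J^n$,*
$$
\log R_n^s(x,y)=n\gamma\,\Lambda(\mu_x,\mu_y)+\mathcal E_n(x,y),
$$
*where $|\mathcal E_n|\le C|\gamma|K$ and every first partial derivative of $\mathcal E_n$ is at most $C|\gamma|K/n$ in modulus.*

**Proof.** The remainder vanishes if $n=1$, and also if all coordinates equal $a$. By symmetry and continuity, it suffices to estimate $\partial_{x_n}\mathcal E_n$ for $n\ge2$ and $y_1<\dots<y_n$.

Let $A,B$ correspond to $\mu_x,\mu_y$. The matrix
$$
S_{ij}=\frac1{nA(x_i)B(y_j)(x_i+y_j)}
$$
is doubly stochastic, and $\delta\le nS_{ij}\le\delta^{-1}$ for some $\delta=\delta(J)>0$. By (3-3),
$$
\partial_{x_n}(n\Lambda)=f'(x_n)=-\sum_j\frac{S_{nj}}{x_n+y_j}. \tag{3-4}
$$
On the other hand, Lemma 2.1 gives
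$$
\partial_{x_n}\log R_n^s=\gamma\,\big\langle F_u'(x_n)/F_u(x_n)\big\rangle. \tag{3-5}
$$
The brackets denote the average with respect to the probability measure proportional to $e^{\Phi(u)}\prod_{i\le n}F_u(x_i)^{-1}du$, where
$$
\Phi(u)=s\log F_u(x_n)+\log R_{n-1}^{s+1}(x',\eta(u)).
$$

*Step 1: the gradient of $\Phi$.* Extend $\Phi$ to be homogeneous of degree zero. We claim that $|\partial_{u_j}\Phi|\le CK$ on the simplex. This is clear for the first term.

For the second term, let $M(t)=\sum u_j/(y_j-t)$ and $\bar y=\sum u_jy_j$. The zeros of $M$ are the $\eta_k$. With $\omega_k=1/M'(\eta_k)>0$, partial fractions and expansion at infinity give
$$
-\frac1{M(t)}=t-\bar y+\sum_k\frac{\omega_k}{\eta_k-t},\qquad \sum_k\omega_k=\sum_ju_j(y_j-\bar y)^2\le(b-a)^2.
$$
Implicit differentiation gives $\partial_{u_j}\eta_k=\omega_k/(\eta_k-y_j)$. Setting $t=y_j$ above shows that these derivatives sum over $k$ to $\bar y-y_j$.

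Put $\psi_k=\partial_{\eta_k}\log R_{n-1}^{s+1}$, and let $\eta_l$ be the zero nearest to $y_j$. Then
$$
\partial_{u_j}\log R_{n-1}^{s+1}=\sum_k\omega_k\frac{\psi_k-\psi_l}{\eta_k-y_j}+\psi_l\,(\bar y-y_j).
$$
Since $|\eta_k-\eta_l|\le2|\eta_k-y_j|$, Lemma 2.2 proves the claim.

*Step 2: integration by parts.* Define $w$ by $u_j\propto w_j/B(y_j)$ and $\sum w_j=n$. Put
$$
v=Sw,\qquad \lambda_j=\sum_i\frac{S_{ij}}{v_i}.
$$
Then $\delta\le v_i\le\delta^{-1}$ and $\sum v_i=\sum w_j\lambda_j=n$. By Step 1, $\partial_{w_j}\Phi=O(K/n)$.

Use the coordinates $\log w_j$, modulo a common shift. In these coordinates our measure has density proportional to $e^\Phi\prod w_j/\prod v_i$, which decays exponentially.

Suppose that $\chi_1,\dots,\chi_n$ are bounded functions of $w$ with first derivatives $O(1/n)$. Extending them homogeneously preserves these bounds. Integration by parts then gives
$$
\Big\langle\sum_j\chi_j(w_j\lambda_j-1)\Big\rangle=\Big\langle\sum_jw_j\big(\partial_{w_j}\chi_j+\chi_j\partial_{w_j}\Phi\big)\Big\rangle=O(K). \tag{3-6}
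$$

*Step 3: second moments.* Let $\tau^2=n^{-1}\sum(v_i-1)^2$ and $\bar v_j=\sum_iS_{ij}v_i$. We have
$$
\bar v_j\lambda_j-1=\frac12\sum_{i,k}S_{ij}S_{kj}\frac{(v_i-v_k)^2}{v_iv_k}\ge\delta^4\tau^2 .
$$
Take $\chi_j=1/\lambda_j$. The sum on the left of (3-6) becomes $\sum_j(\bar v_j-1/\lambda_j)\ge n\delta^5\tau^2$. Thus $\langle\tau^2\rangle\le CK/n$.

For a vector $\phi$ with $|\phi_j|\le C$, put $L(\phi)=n^{-1}\sum\phi_j(w_j-1)$. Since $|\lambda_j-1|\le C\tau$, the choice $\chi_j=\phi_jL(\phi)$ gives
$$
\langle L(\phi)^2\rangle\le CK/n+C\langle|L(\phi)|\,\tau\rangle.
$$
By the Cauchy–Schwarz inequality,
$$
\langle L(\phi)^2\rangle\le CK/n. \tag{3-7}
$$
This applies in particular to $v_i-1$ and to $\sum_jS_{ij}\phi_j(w_j-1)$.

*Step 4: first moments.* Take $\chi_j=\phi_j$ and write
$$
\frac1n\sum_j\phi_j(w_j\lambda_j-1)=L(\phi)+\frac1n\sum_i\Big(\frac1{v_i}-1\Big)\sum_jS_{ij}\phi_jw_j .
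$$
The linear part of the last term, in $w-1$, is $-L(S^TS\phi)$. The remainder has average $O(K/n)$ by (3-7). Hence
$$
\langle L(\phi)\rangle=\langle L(S^TS\phi)\rangle+O(K/n).
$$
Now $L$ vanishes on constant vectors, and $S^TS$ contracts oscillation by the factor $1-\delta$. Taking the supremum over $\operatorname{osc}\phi\le1$ yields
$$
|\langle L(\phi)\rangle|\le CK/n. \tag{3-8}
$$

Finally,
$$
\frac{F_u'(x_n)}{F_u(x_n)}=-\frac1{v_n}\sum_j\frac{S_{nj}w_j}{x_n+y_j}.
$$
Expand this ratio to first order about $w=1$. By (3-7) and (3-8), its average differs from (3-4) by $O(K/n)$. Comparison with (3-5) completes the proof. **Q.E.D.**

## 4. Comparison with the Cauchy model

Throughout this section, $\alpha$ and $\beta$ are supported in $J$ and may depend on $n$. Lipschitz constants refer to the $\ell^1$ norm on $J^{2n}$.

**Lemma 4.1.** *Let $\mathbb P$ be a Cauchy ensemble. Let $F,G$ be real functions, symmetric in $x$ and in $y$, with Lipschitz constants $L,M$. Let $\mathbb E_G$ denote expectation for the law proportional to $e^G\mathbb P$. Then*
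$$
|\mathbb E_GF-\mathbb EF|\le CLM,\qquad \mathbb Ee^{F-\mathbb EF}\le e^{CL^2}.
$$

**Proof.** Order the $x_i$ and the $y_j$ increasingly. The density is then log-supermodular, so the FKG inequality applies (Appendix B). Let $T=\sum x_i+\sum y_j$. We first bound its variance.

Consider the ensemble with $n+1$ particles of each kind. Condition on the lowest particles $x_0,y_0$. Relative to the $n$-particle ensemble $\mathbb P^1_{x\alpha,y\beta}$, the remaining particles have density proportional to
$$
\prod_i\frac{(x_i-x_0)_+^2}{x_i(x_i+y_0)}\prod_j\frac{(y_j-y_0)_+^2}{y_j(y_j+x_0)},
$$
which is nondecreasing. If we condition instead on the highest particles, the remaining ones have a nonincreasing density relative to $\mathbb P$. The sums of the two sets of remaining particles differ by at most $2(b-a)$. Since $xe^{-x/b}$ increases on $J$, FKG gives
$$
\mathbb E_{T/b}T\le\mathbb E^1_{x\alpha,y\beta}T\le\mathbb ET+2(b-a).
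$$
This holds for every Cauchy ensemble, including the one tilted by $e^{-T/b}$. Convexity of the logarithmic moment generating function gives $\mathbb Ee^{\pm(T-\mathbb ET)/b}\le e^2$. Thus $\operatorname{Var}T\le C$ for all Cauchy ensembles on $J$.

The functions $MT\pm G$ are nondecreasing. Hence both $\mathbb P$ and its tilt by $e^G$ lie, in stochastic order, between the Cauchy ensembles tilted by $e^{-MT}$ and $e^{MT}$. Applying this to the nondecreasing functions $LT\pm F$ and $T$ gives
$$
|\mathbb E_GF-\mathbb EF|\le3L\,(\mathbb E_{MT}T-\mathbb E_{-MT}T)\le CLM.
$$
For the second assertion, take $G=tF$ and integrate over $0\le t\le1$. **Q.E.D.**

**Lemma 4.2.** *Consider a Cauchy ensemble with $\operatorname{supp}\alpha$ in a fixed compact interval $I\subset J$. Let $\bar\mu=\mathbb E\mu_x$, and let $\mu^\circ$ be the normalized zero counting measure of $p_n$. Then $\|\bar\mu-\mu^\circ\|\le C/n$. Moreover,*
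$$
\mathbb E\prod_i|z-x_i|^2\le C'|p_n(z)|^2
$$
*on each closed set disjoint from $I$, with $C'$ depending only on $J$, $I$ and that set.*

**Proof.** Let $F=\sum\log|z-x_i|$. By Lemma 4.1,
$$
|p_n(z)|^2\le\mathbb Ee^{2F}\le C'e^{2\mathbb EF}.
$$
The zeros of $p_n$ lie in $I$ by [2]. So $\mathbb EF-\log|p_n|$ is harmonic in $\overline{\mathbb C}\setminus I$, vanishes at infinity, and is locally bounded below uniformly in the ensemble. Harnack's inequality bounds it, and its gradient, locally uniformly. This gives both assertions. **Q.E.D.**

**Theorem 4.1.** *Let $\mu^\circ,\nu^\circ$ be the normalized zero counting measures of the degree $n$ Cauchy polynomials of $(\alpha,\beta)$. Let $A,B$ correspond to any probability measures $\mu,\nu$ on $J$, and put*
$$
\widetilde{\mathbb P}=\mathbb P^1_{A^\gamma\alpha,\,B^\gamma\beta},\qquad d=\|\mu-\mu^\circ\|+\|\nu-\nu^\circ\|,\qquad \varepsilon=|\gamma|\Big(\frac Kn+d\Big).
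$$
*There are $\varepsilon_0,C>0$, depending only on $J$, such that $\varepsilon\le\varepsilon_0$ implies*
$$
\Big\|\frac{d\mathbb P^s_{\alpha,\beta}}{d\widetilde{\mathbb P}}-1\Big\|_{L^2(\widetilde{\mathbb P})}\le C\varepsilon. \tag{4-1}
$$
*Consequently $p_n=\tilde p_n\,(1+O(\varepsilon))$ on closed sets disjoint from the interval $I$ of Lemma 4.2. Here $p_n$ is the polynomial for the exponent $s$, and $\tilde p_n$ is the Cauchy polynomial of $\widetilde{\mathbb P}$.*

One may always take $(\mu,\nu)=(\mu^\circ,\nu^\circ)$, which gives $d=0$.

**Proof.** We may assume $\gamma\ne0$. Let $\bar\mu,\bar\nu$ be the mean empirical measures under $\mathbb P^1_{\alpha,\beta}$, and let $\bar f,\bar g$ correspond to them. Put
$$
W=n\big(\|\mu_x-\bar\mu\|+\|\mu_y-\bar\nu\|\big).
$$
Lemma 4.1 bounds the variance of $\sum(z-x_i)^{-1}$ for $z\in\partial\mathbb D$, and likewise for $y$. So $W$ has bounded mean under $\mathbb P^1_{\alpha,\beta}$.

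The function $W$ has a bounded Lipschitz constant, and $\widetilde{\mathbb P}$ is a tilt by a function with Lipschitz constant $C|\gamma|$. The first part of Lemma 4.1 gives $\widetilde{\mathbb E}W\le C(1+|\gamma|)$. The second part, applied to $\widetilde{\mathbb P}$, then gives
$$
\widetilde{\mathbb E}\,e^{cW^2/K}\le C. \tag{4-2}
$$

By Theorem 3.1, the density in (4-1) is proportional to $e^{H_1+H_2}$, where
$$
H_1=\mathcal E_n+\gamma\sum_i(\bar f-f)(x_i)+\gamma\sum_j(\bar g-g)(y_j),
$$
$$
H_2=n\gamma\Big(\Lambda(\mu_x,\mu_y)-\int\bar f\,d\mu_x-\int\bar g\,d\mu_y\Big).
$$
Theorem 3.1 and Lemmas 3.1 and 4.2 show that $H_1$ has Lipschitz constant at most $C\varepsilon$. By (3-3), $|H_2|\le C\varepsilon W^2/K$.

Put $H=H_1-\widetilde{\mathbb E}H_1+H_2$. Lemma 4.1 and (4-2) give $\widetilde{\mathbb E}e^{c|H|/\varepsilon}\le C$. For small $\varepsilon$ this implies $\|e^H-1\|_{L^2}\le C\varepsilon$, and normalizing proves (4-1).

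By (2-2) and the Cauchy–Schwarz inequality, for every $z\in\mathbb C$,
$$
|p_n(z)-\tilde p_n(z)|\le C\varepsilon\Big(\widetilde{\mathbb E}\prod_i|z-x_i|^2\Big)^{1/2}. \tag{4-3}
$$
Lemma 4.2 finishes the proof. **Q.E.D.**

Suppose now that $\alpha,\beta$ are fixed and satisfy Szegő's condition on their supports, which are compact intervals $I_1,I_2\subset(0,\infty)$. For $s=1$, Theorem 1.1 of [7] states that
$$
p_n(z)\,e^{-n\int\log(z-x)d\mu(x)}\longrightarrow\mathsf G(z;\alpha,\beta)
$$
locally uniformly off $I_1$, and similarly for $q_n$. Here $\mathsf G$ is a zero-free Szegő function, and $(\mu,\nu)$ is the vector equilibrium pair of the two intervals.

**Corollary 4.1.** *For every real $s$ the same limit exists, and it equals $\mathsf G(z;A^\gamma\alpha,B^\gamma\beta)$.*

**Proof.** The quoted theorem gives $d\to0$. It also applies to $(A^\gamma\alpha,B^\gamma\beta)$, so Theorem 4.1 gives the result. **Q.E.D.**

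## 5. Steepest descent analysis and strong asymptotics

We return to (1-1), with $s$ fixed and $n=N+r$ for a fixed integer $r$. Constants may now depend on $U,V,s,r$.

### 5.1. The corrected equilibrium measures

We impose Assumption 1 of [3] and the regularity condition used there. In particular, $U$ is real analytic on $(0,\infty)$, with
$$
U(x)=-c_U\log x+O(1)\quad(x\to0),\qquad c_U>1,\qquad U(x)/\log x\to\infty\quad(x\to\infty),
$$
and likewise for $V$.

The equilibrium measures $\mu,\nu$ are supported on finite unions of compact intervals $\Sigma_1,\Sigma_2\subset(0,\infty)$. Our $\nu$ is the reflection of the second measure in [3]. With $\mathfrak g(z)=\int\log|z-t|\,d\mu(t)$,
$$
U(x)-2\mathfrak g(x)+\int\log(x+y)\,d\nu(y)\ge\ell,\qquad\text{with equality on }\Sigma_1, \tag{5-1}
$$
and symmetrically for $\nu$. Regularity means that the inequalities are strict off the supports, and that the densities are positive in the interiors and vanish like square roots at the endpoints.

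Let $A,B$ correspond to $\mu,\nu$. A tilde refers to the Cauchy model with weights $\mathrm w_1=A^\gamma e^{-NU}$ and $\mathrm w_2=B^\gamma e^{-NV}$.

**Lemma 5.1.** *There is a unique pair of signed measures $\xi_j$ on $\Sigma_j$, of mass zero and with bounded logarithmic potentials, such that*
$$
\begin{aligned}
2\int\log|x-t|\,d\xi_1(t)-\int\log(x+y)\,d\xi_2(y)+\log A(x)&=\text{const},&&x\in\Sigma_1,\\
2\int\log|y-t|\,d\xi_2(t)-\int\log(x+y)\,d\xi_1(x)+\log B(y)&=\text{const},&&y\in\Sigma_2.
\end{aligned}\tag{5-2}
$$

**Proof.** Given $\xi_2$, the first equation has a unique solution $\xi_1$ (Appendix B). The part of $\xi_1$ that depends on $\xi_2$ is half the balayage onto $\Sigma_1$ of the reflection of $\xi_2$. Balayage does not increase total variation. The system is therefore a fixed point equation for a contraction with ratio $1/2$. **Q.E.D.**

These measures depend on neither $s$ nor $N$. Define
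$$
m_1=N\mu+\gamma\xi_1,\qquad m_2=N\nu+\gamma\xi_2,
$$
$$
G_1(z)=\int\log(z-x)\,dm_1(x),\qquad G_2(z)=-\int\log(z+y)\,dm_2(y),\qquad G_0=-G_1-G_2,
$$
using principal branches. Put $\mathcal G=\operatorname{diag}(e^{-G_1},e^{-G_0},e^{-G_2})$. Both $m_j$ have mass $N$, so $\mathcal G$ is analytic off the convex hulls of $\Sigma_1$ and $-\Sigma_2$.

### 5.2. The Riemann–Hilbert problem and its parametrices

Orient both half-axes away from $0$, and let $e_{jk}$ be the matrix units. By [2] and [3, Problem 2.1], $\tilde p_n=\Gamma_{11}$, where $\Gamma$ is analytic off $\mathbb R$, is bounded at $0$, and satisfies
$$
\Gamma_+=\Gamma_-(\mathbf 1+\mathrm w_1(z)e_{12})\ \text{ on }\mathbb R_+,\qquad \Gamma_+=\Gamma_-(\mathbf 1+\mathrm w_2(-z)e_{23})\ \text{ on }\mathbb R_-,
$$
$$
\Gamma=(\mathbf 1+O(z^{-1}))\operatorname{diag}(z^n,1,z^{-n}),\qquad z\to\infty.
$$
We describe the positive half-axis. The negative one is treated in the same way in the lower $2\times2$ block.

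Put $\varphi=-\log\mathrm w_1+G_0-G_1-\text{const}$. By (5-1) and (5-2), the constant can be chosen so that $\varphi_++\varphi_-=0$ on $\Sigma_1$. Multiply $\Gamma$ on the right by $\mathcal G$ and conjugate by a constant diagonal matrix. The upper block of the jump becomes
$$
\begin{pmatrix}e^{(\varphi_+-\varphi_-)/2}&e^{-(\varphi_++\varphi_-)/2}\\0&e^{-(\varphi_+-\varphi_-)/2}\end{pmatrix}.
$$
Open lenses around the cuts, and call the resulting matrix $\mathbf Z$. The jump is $\mathcal J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\Sigma_1$ and $\left(\begin{smallmatrix}1&0\\e^\varphi&1\end{smallmatrix}\right)$ on the rims.

We have $\varphi=N\varphi^0+\gamma\varphi^1$, where $\varphi^0$ is the effective potential of [3]. The function $\varphi^1$ is independent of $N$, bounded on bounded sets, and at most logarithmic at infinity. By (5-1) and [3, Theorem 3.4], the off-diagonal entries on the rims and gaps are therefore exponentially small away from the endpoints.

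**Problem 5.1 (outer parametrix).** Find $\Psi$, analytic off the convex hulls of $\Sigma_1$ and $-\Sigma_2$, such that:

- its jumps are $\mathcal J\oplus1$ on $\Sigma_1$, $1\oplus\mathcal J$ on $-\Sigma_2$, and $\mathcal G_-^{-1}\mathcal G_+$ on the gaps;
- $\Psi=(\mathbf 1+O(z^{-1}))\operatorname{diag}(z^r,1,z^{-r})$ at infinity;
- $\Psi=O(|z-c|^{-1/4})$ at each endpoint $c$.

This is Problem 4.1 of [3], with its phases $N\epsilon_\ell$ and $-N\sigma_\ell$ replaced by the masses $m_1((0,t))$ and $m_2((0,t))$, for $t$ in the respective gaps. These masses are real. By [3, Proposition 4.4 and Theorem 4.1], the problem is solvable for all real phases, and the solution is given by the Theta-function formulas of [3, Section 4.3]. It is continuous and periodic in the phases, and $\det\Psi=1$. Hence the bounds on $\Psi^{\pm1}$ are uniform in $N$.

Near a right endpoint $c$ of $\Sigma_1$, define the conformal coordinate $\zeta$ by $\frac43\zeta^{3/2}=\int_c^z d\varphi^0$. Put
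$$
\Xi=N^{2/3}\zeta,\qquad \theta=\tfrac12\varphi-\tfrac23\Xi^{3/2}.
$$
Then $e^{\pm\theta}$ is bounded uniformly in $N$, and $\theta_++\theta_-=0$ on the cut.

Let $\mathcal A$ be the standard Airy model solution [14]. For a constant matrix $\mathcal N$, it satisfies
$$
\mathcal A(\Xi)=\Xi^{-\sigma_3/4}\mathcal N\,(\mathbf 1+O(\Xi^{-3/2}))\,e^{-\frac23\Xi^{3/2}\sigma_3}.
$$
The local parametrix is
$$
\mathcal P=\mathcal H\cdot\big(\mathcal A(\Xi)e^{\varphi\sigma_3/2}\oplus1\big),\qquad \mathcal H=\Psi\cdot\big(e^{-\theta\sigma_3}\mathcal N^{-1}\Xi^{\sigma_3/4}\oplus1\big). \tag{5-3}
$$
The factor $\mathcal H$ has no jumps and at worst a square root singularity, so it is analytic. Thus $\mathcal P$ has the exact jumps of $\mathbf Z$, and $\mathcal P\Psi^{-1}=\mathbf 1+O(N^{-1})$ on a fixed small circle about $c$. The other endpoints are analogous.

The small norm theorem [14] now shows that $\mathbf Z$ equals $\mathbf 1+O(N^{-1})$ times $\Psi$ outside the discs, and $\mathbf 1+O(N^{-1})$ times $\mathcal P$ inside them. Undoing the transformations gives
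$$
\tilde p_n=e^{G_1}\big(\Psi_{11}+O(N^{-1})\big) \tag{5-4}
$$
on compact subsets of $\mathbb C\setminus\Sigma_1$. On compact subsets of the interior of $\Sigma_1$, it gives
$$
\tilde p_n=(e^{G_1}\Psi_{11})_++(e^{G_1}\Psi_{11})_-+O(N^{-1}e^{N\mathfrak g}). \tag{5-5}
$$
The usual bounds on Airy functions in (5-3) give, on bounded sets,
$$
|\tilde p_n(z)|\le Ce^{N\mathfrak g(z)}\operatorname{dist}(z,\{\text{endpoints of }\Sigma_1\})^{-1/4}. \tag{5-6}
$$

### 5.3. Transfer to the exponent $s$

**Lemma 5.2.** *There is a compact interval $J\subset(0,\infty)$ containing $\Sigma_1\cup\Sigma_2$ such that the following holds for large $N$, under each of $\mathbb P^s$, $\mathbb P^1$ and $\widetilde{\mathbb P}$. All eigenvalues lie in $J$ with probability at least $1-e^{-N}$. Conditioning on this event changes the average characteristic polynomial of $M_1$ by $O(e^{-N}e^{n\mathfrak g(z)})$.*

**Proof.** Given the other eigenvalues, $x_n$ has density proportional to
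$$
Q(x)^2\,\omega(x)\,e^{-NU(x)}\prod_j(x+y_j)^{-1},
$$
where $\deg Q=n-1$. Here $|x\omega'/\omega|\le|\gamma|$, by Lemma 2.2 or by (3-1). Expansion in Legendre polynomials gives $Q(x)^2\le C^n(1+x)^{2n}\int_1^2Q^2$. Comparing with the interval $[1,2]$, the normalized density is at most
$$
C^N(1+x)^{2n}\max(1,1/x)^n(x+1/x)^{|\gamma|}e^{-NU(x)}.
$$
By the growth conditions, for any $\kappa$ its integral outside a sufficiently large $J$ is at most $e^{-\kappa N}$. The same argument applies to $y_n$.

The bound also gives $\mathbb E(1+x_n)^{2n}\le C^N$. By Hölder's inequality, $\mathbb E\prod|z-x_i|^2\le C^Ne^{2n\mathfrak g(z)}$, with $C$ independent of $\kappa$. Choose $\kappa$ large, and apply a union bound and the Cauchy–Schwarz inequality. **Q.E.D.**

From now on we condition all three ensembles on $J$.

Apply (5-6) with $\gamma=0$. For the conditioned Cauchy polynomial, the function $\log|p_n|-n\mathfrak g$ is harmonic off $J$, vanishes at infinity, and is locally bounded above. Harnack's inequality gives $\|\mu^\circ-\mu\|=O(N^{-1})$, and similarly for $\nu$. Thus Theorem 4.1 applies with
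$$
\varepsilon=O(N^{-1}). \tag{5-7}
$$
Moreover, by Lemma 4.2, the bound (4-2) holds for $W_*=n(\|\mu_x-\mu\|+\|\mu_y-\nu\|)$.

**Lemma 5.3.** *One has $\widetilde{\mathbb E}\prod|z-x_i|^2\le CNe^{2n\mathfrak g(z)}$ on $\mathbb C$. On compact subsets of $\mathbb C\setminus\Sigma_1$ the factor $N$ can be omitted.*

**Proof.** Given $y$, the $x_i$ form an orthogonal polynomial ensemble on $J$ with weight $\mathrm w_y(x)=\mathrm w_1(x)/\prod(x+y_j)$. By (5-1), the function $e^{N\ell}\mathrm w_ye^{2n\mathfrak g}$ is at most $Ce^{CW_*}$ on $J$, and at least $ce^{-CW_*}$ on $\Sigma_1$.

Use formula (B-1), with the unconditioned polynomial $\tilde p_n$ as a trial polynomial in the minimum. By (5-6), the conditional expectation is at most
$$
Ce^{CW_*}\max_{\deg Q\le n}\frac{|Q(z)|^2}{\int_{\Sigma_1}|Q|^2e^{-2n\mathfrak g}\,dx}.
$$
Since $\widetilde{\mathbb E}e^{CW_*}$ is bounded, it remains to estimate this maximum.

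The function $|Q|e^{-n\mathfrak g}$ has a subharmonic logarithm in $\overline{\mathbb C}\setminus\Sigma_1$. It therefore attains its maximum $M$ at some $x_0\in\Sigma_1$. Also, $\mathfrak g$ is Lipschitz on $\mathbb C$, because the density of $\mu$ is Hölder continuous and vanishes at the endpoints. Cauchy's estimate on discs of radius $1/n$ then shows that $|Q|e^{-n\mathfrak g}\ge cM$ within distance $c/n$ of $x_0$. Hence
$$
M^2\le Cn\int_{\Sigma_1}|Q|^2e^{-2n\mathfrak g}dx,
$$
which proves the first assertion.

For $z$ away from $\Sigma_1$, bound the subharmonic function $(|Q|e^{-n\mathfrak g})^{1/2}$ by its integral against harmonic measure. That measure has at most inverse square root singularities, so its density is bounded in $L^{4/3}(\Sigma_1)$. Hölder's inequality gives the second assertion. **Q.E.D.**

### 5.4. Asymptotics of the polynomials

**Theorem 5.1.** *Let $U,V$ be as in Section 5.1, let $s\in\mathbb R$, and let $n=N+r\to\infty$. The polynomials of the model (1-1) have the following asymptotics.*

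*(a) Uniformly on compact subsets of $\mathbb C\setminus\Sigma_1$,*
$$
p_n(z)=\exp\Big(\int\log(z-x)\,d\big(N\mu+(s-1)\xi_1\big)(x)\Big)\big(\Psi_{11}(z)+O(N^{-1})\big).
$$
*At real points, both factors are taken from the same side.*

*(b) Uniformly on compact subsets of the interior of $\Sigma_1$,*
$$
p_n(x)=(e^{G_1}\Psi_{11})_+(x)+(e^{G_1}\Psi_{11})_-(x)+O\big(N^{-1/2}e^{N\mathfrak g(x)}\big).
$$

*(c) Uniformly on compact subsets of $\mathbb C$, $p_n=\tilde p_n+O(N^{-1/2}e^{N\mathfrak g})$. In particular, near the endpoints $p_n$ is described by the Airy parametrix (5-3).*

*(d) If $s\notin\{0,-1,\dots\}$, then $h_n=\dfrac{(s)_n}{n!}\,\tilde h_n\,(1+o(1))$.*

**Proof.** By (4-3), (5-7) and Lemmas 5.2 and 5.3, the difference $p_n-\tilde p_n$ is $O(N^{-1/2}e^{N\mathfrak g})$ on compact sets. It is $O(N^{-1}e^{N\mathfrak g})$ on compact sets disjoint from $\Sigma_1$. Since $|e^{G_1}|\asymp e^{N\mathfrak g}$, parts (a)–(c) follow from (5-4) and (5-5).

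For (d), choose sequences $x^*_i$ and $y^*_i$ of distinct interior points of $J$, equidistributed with respect to $\mu$ and $\nu$. Let $e_k$ be the value of $\mathcal E_k$ at the first $k$ points of each sequence. Theorem 3.1 and (3-3) give
$$
Z_n^s/\widetilde Z_n=\widetilde{\mathbb E}\exp\big(\mathcal E_n+O(W_*^2/n)\big)=e^{e_n}(1+o(1)).
$$
Indeed, $\mathcal E_n$ is bounded and uniformly Lipschitz in the Wasserstein distance between empirical measures. Those measures converge in probability to $\mu,\nu$, and (4-2) gives uniform integrability. By (2-2), it remains to prove that $e_{k+1}-e_k\to0$.

Let $D(t,t')$ be the determinant $D^s_{k+1}$ obtained by appending $t$ and $t'$ to the first $k$ points of the two sequences. Let $D^s_{k+2}$ have $a,b$ appended to both. The Desnanot–Jacobi identity reads
$$
\frac{D^s_{k+2}D^s_k}{D(a,a)D(b,b)}=1-\frac{D(a,b)D(b,a)}{D(a,a)D(b,b)}. \tag{5-8}
$$
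For $s=1$, the last quotient equals $4ab/(a+b)^2<1$.

Let $f,g$ correspond to the empirical measures of the first $k$ points. For each of these configurations, of size $k+j$ with $j\le2$, Theorem 3.1 and (3-3) give
$$
\log R^s_{k+j}=\gamma\sum_i\big(f(x_i)+g(y_i)\big)+e_{k+j}+O(1/k).
$$
Divide (5-8) by its version for $s=1$. The sums cancel on both sides, and $c_{k+1}^2/(c_kc_{k+2})=1+O(1/k)$. Therefore
$$
e_{k+2}-2e_{k+1}+e_k=O(1/k).
$$
The sequence $e_k$ is bounded. Summing over $m$ steps gives $m|e_{k+1}-e_k|\le C+Cm^2/k$. Take $m=\lfloor\sqrt k\rfloor$. **Q.E.D.**

For $s=1$, part (a) and formula (5-5) are the asymptotics of [3].

**Remark 5.1 (genus zero).** If each support is one interval, then $\Psi$ is independent of $N$ and $s$. Its entry $\Psi_{11}$ has no zeros off $\Sigma_1$, by the explicit formula in [3, Section 4.3.1]. The ratio of $p_n$ to the Cauchy polynomial with the same potentials then tends to
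$$
\exp\Big((s-1)\int\log(z-x)\,d\xi_1(x)\Big).
$$
This factor is never identically $1$ for $s\ne1$. Indeed, if $\xi_1=0$, analytic continuation of the first equation in (5-2) would make $\log A$ bounded at infinity, whereas $A(x)\asymp1/x$.

## 6. Spectral statistics and universality

**Theorem 6.1.** *Under the hypotheses of Theorem 5.1, the eigenvalue law of (1-1) is within $O(N^{-1})$ of $\widetilde{\mathbb P}$ in total variation. The following limits hold in distribution.*

*(a) If $c$ is interior to $\Sigma_1$, the points $N\mu'(c)(x_i-c)$ converge to the sine process.*

*(b) If $c$ is a right endpoint and $\mu'(x)\sim\pi^{-1}k^{3/2}\sqrt{c-x}$, the points $kN^{2/3}(x_i-c)$ converge to the Airy process.*

*The corresponding statements hold at left endpoints and for $M_2$.*

**Proof.** The first assertion follows from (4-1), (5-7) and Lemma 5.2. It therefore suffices to prove (a) and (b) for the unconditioned law $\widetilde{\mathbb P}$.

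By [1] and [3, Proposition 5.1], the $x_i$ then form a determinantal process with kernel
$$
\sqrt{\mathrm w_1(x)\mathrm w_1(x')}\;\frac{[\Gamma_+^{-1}(x')\Gamma_+(x)]_{21}}{2\pi i(x-x')}.
$$
On $\Sigma_1$, after conjugation by $e^{G_2/2}$, this equals
$$
\frac{\big(-e^{\varphi_+(x')/2},\,e^{-\varphi_+(x')/2},\,0\big)\;\mathbf Z_+^{-1}(x')\mathbf Z_+(x)\;\big(e^{-\varphi_+(x)/2},\,e^{\varphi_+(x)/2},\,0\big)^T}{2\pi i(x-x')}. \tag{6-1}
$$

*In the bulk.* Here $\mathbf Z_+^{-1}(x')\mathbf Z_+(x)=\mathbf 1+O(|x-x'|)$. So (6-1) equals
$$
\frac{\sin\big(\pi\int_{x'}^x dm_1\big)}{\pi(x-x')}+O(1).
$$
The measure $\xi_1$ has bounded density near $c$, so it disappears on the scale $1/N$.

*At the edge.* Insert (5-3) into (6-1). The factors $e^{\pm\varphi/2}$ cancel. The same computation applies on the gap side of $c$, where no lens factor is present. Moreover,
$$
\mathcal H=\mathcal H_0\,(N^{\sigma_3/6}\oplus1),
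$$
with $\mathcal H_0^{\pm1}$ analytic and uniformly bounded. Hence the matrix between $\mathcal A^{-1}(\Xi')\oplus1$ and $\mathcal A(\Xi)\oplus1$ is $\mathbf 1+O(N^{1/3}|x-x'|)$. Since $\zeta'(c)=k$, the rescaled kernel tends to the Airy kernel, as in [14].

Both limits are locally uniform, which implies convergence of the point processes. **Q.E.D.**

## Appendix A. An example: the square of the Cauchy kernel

For $s=2$ we have $c_n(2)=1/n!$. Borchardt's identity gives $D_n^2=D_n^1\operatorname{per}[(x_i+y_j)^{-1}]$. Theorem 3.1 therefore reads
$$
\operatorname{per}\Big[\frac1{x_i+y_j}\Big]=n!\,e^{\mathcal E_n}\prod_iA(x_i)B(y_i),
$$
with $\mathcal E_n$ bounded. For empirical measures, the right side of (3-2) is rational, so $A$ and $B$ are found by sorting its zeros and poles into the two half-planes.

This agrees with McCullagh's approximation for permanents [10, 11], which also identifies the bounded term in this case. We have not identified $\mathcal E_n$ for general $s$; the proofs above do not need it.

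## Appendix B. Main tools

**The FKG inequality** [15]. Suppose a probability density $\rho$, relative to a product measure on $\mathbb R^m$, satisfies $\rho(t\vee t')\rho(t\wedge t')\ge\rho(t)\rho(t')$. Then bounded nondecreasing functions are nonnegatively correlated. In particular, tilting by a nondecreasing density increases the law in stochastic order.

The condition is preserved under products. It holds for the two-variable functions $(t_2-t_1)_+^2$ and $1/(t_1+t_2)$, and hence for the ordered Cauchy ensemble.

**Logarithmic integral equations** [16, 17]. Let $\Sigma$ be a finite union of compact intervals, and let $F$ be real analytic near $\Sigma$. There is a unique signed measure $\xi$ of mass zero and finite energy with
$$
\int\log|x-t|\,d\xi(t)=F(x)+\text{const}\qquad(x\in\Sigma).
$$
Its density is smooth in the interior and has at most inverse square root singularities at the endpoints. If $F(x)=\int\log|x-t|\,d\sigma(t)$, where $\sigma$ has mass zero and compact support disjoint from $\Sigma$, then $\xi$ is the balayage of $\sigma$.

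**Characteristic polynomials.** For the $n$-point orthogonal polynomial ensemble with weight $\mathrm w$, the expectation of $\prod|z-x_i|^2$ is the $n$-th monic squared norm times the diagonal of the reproducing kernel for degree at most $n$. Equivalently,
$$
\mathbb E\prod_i|z-x_i|^2=\min_{Q=x^n+\cdots}\int|Q|^2\mathrm w\,dx\;\cdot\;\max_{\deg Q\le n}\frac{|Q(z)|^2}{\int|Q|^2\mathrm w\,dx}. \tag{B-1}
$$

## References

[1] M. Bertola, M. Gekhtman, J. Szmigielski, The Cauchy two-matrix model, *Comm. Math. Phys.* 287 (2009); arXiv:0804.0873.

[2] M. Bertola, M. Gekhtman, J. Szmigielski, Cauchy biorthogonal polynomials, *J. Approx. Theory* 162 (2010); arXiv:0904.2602.

[3] M. Bertola, M. Gekhtman, J. Szmigielski, Strong asymptotics for Cauchy biorthogonal polynomials with application to the Cauchy two-matrix model, *J. Math. Phys.* 54 (2013), 043517; arXiv:1206.3199.

[4] M. Bertola, M. Gekhtman, J. Szmigielski, Cauchy–Laguerre two-matrix model and the Meijer-G random point field, arXiv:1211.5369.

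[5] M. Bertola, T. Bothner, Universality conjecture and results for a model of several coupled positive-definite matrices, arXiv:1407.2597.

[6] U. Fidalgo, G. López Lagomasino, S. Medina Peralta, Asymptotic of Cauchy biorthogonal polynomials, arXiv:1904.00126.

[7] L. G. González Ricardo, G. López Lagomasino, Strong asymptotic of Cauchy biorthogonal polynomials and orthogonal polynomials with varying measure, arXiv:2102.03678. For chains of measures, see also arXiv:2207.08308.

[8] J. Harnad, A. Yu. Orlov, Fermionic construction of partition functions for two-matrix models and perturbative Schur function expansions, *J. Phys. A* 39 (2006).

[9] G. W. Anderson, A short proof of Selberg's generalized beta formula, *Forum Math.* 3 (1991).

[10] P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, *J. Stat. Comput. Simul.* 84 (2014).

[11] R. Tripathi, On the partition function of a class of Mallows model, arXiv:2605.03647.

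[12] G. Deligiannidis, V. De Bortoli, A. Doucet, Quantitative uniform stability of the iterative proportional fitting procedure, arXiv:2108.08129.

[13] C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980).

[14] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, *Comm. Pure Appl. Math.* 52 (1999).

[15] S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980).

[16] N. I. Muskhelishvili, *Singular Integral Equations*, Noordhoff, 1953.

[17] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
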